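\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{\mathbb{Z}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title{Exponentially Many Circuit Double Covers\\ in Every Bridgeless Cubic Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Hušek and Šámal conjectured that a bridgeless cubic graph on $n$ vertices has at least
  $2^{n/2-1}$ circuit double covers. They proved this for 3-edge-colorable graphs, and they obtained
  a smaller exponential bound for 3-edge-connected graphs of girth at least 16.
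  We prove that every bridgeless cubic graph has at least $2^{(n-2)/61}$ circuit double covers,
  with no further assumption. For 3-edge-connected graphs of girth at least 7 we obtain $2^{n/14}$,
  and for girth at least 16 we prove the conjecture itself.
  The main new ingredient is the inequality $\sum 2^{-s(\calC)}\ge 1$ for 3-edge-connected cubic graphs,
  where the sum runs over all circuit double covers and $s(\calC)$ is the Euler genus of the
  corresponding surface. We derive it by applying OpenAI's proof of the cycle double cover conjecture
  to a random nowhere-zero flow.
\end{abstract}

\section{Introduction}\label{sec:intro}

Unless stated otherwise, $G=(V,E)$ is a connected cubic graph on $n$ vertices, possibly with parallel edges.
Cuts and connectivity are always meant in the edge sense. A 3-cut is \emph{trivial} if one of its sides is a single vertex.

A \emph{cycle} is a set of edges in which all degrees are even, and a \emph{circuit} is a connected
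2-regular subgraph, usually viewed as its edge set. We identify cycles with their characteristic vectors.
They form the \emph{cycle space} $\calZ\subseteq\Z_2^E$, whose dimension is $n/2+1$.

\begin{definition}[Flow]
  A \emph{$\Z_2^k$-flow} is a map $f:E\to\Z_2^k$ each of whose $k$ coordinates is a cycle.
  It is \emph{nowhere-zero} (NZ) if it does not take the value $0$.
\end{definition}

\begin{definition}[Circuit double cover]
  A \emph{circuit double cover} (CiDC, or just \emph{cover}) of $G$ is a family of circuits in which
  each edge occurs exactly twice. We write $\nu(G)$ for the number of CiDCs of $G$.
\end{definition}

In a CiDC of a cubic graph, three circuits pass through each vertex, one for each pair of its edges.
Attaching a disk to every circuit of a cover $\calC$ therefore produces a closed surface.
We call its Euler genus
\[
  s(\calC)=n/2+2-|\calC|
\]
the \emph{genus} of $\calC$.

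Szekeres~\cite{szekeres} and Seymour~\cite{seymour79} conjectured that every bridgeless graph has a CiDC.
A proof was found by OpenAI~\cite{openai} in July 2026; see Oum~\cite{oum} for an exposition.
The following quantitative form had been proposed earlier.

\begin{conjecture}[Hušek, Šámal~\cite{hs}]\label{conj:many}
  Every bridgeless cubic graph on $n$ vertices satisfies $\nu(G)\ge 2^{n/2-1}$.
\end{conjecture}

The paper~\cite{hs} shows that this would be tight and gives an exponential bound for planar graphs.
Using the method of~\cite{openai}, Hušek and Šámal~\cite{hs26} then proved the conjecture for 3-edge-colorable graphs.
They also showed that $\nu(G)=\Omega\bigl(2^{(1/2-3\log_2 6/g)n}\bigr)$ for 3-connected graphs of girth $g$.
This is exponential for $g\ge16$, but it stays below the conjectured value for every $g$.
To our knowledge, no exponential bound valid for all bridgeless cubic graphs has been known.
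Our main result provides one.

\begin{theorem}\label{thm:main}
  Every bridgeless cubic graph on $n$ vertices has at least $2^{(n-2)/61}$ CiDCs.
\end{theorem}

The proof starts from an inequality in which each cover is weighted by its genus.

\begin{theorem}\label{thm:weighted}
  Let $G$ be a 3-connected cubic graph. Then $\sum_{\calC}2^{-s(\calC)}\ge1$, where the sum is over all CiDCs of $G$.
\end{theorem}

The lengths of the circuits in a cover add up to $3n$, so $|\calC|\le 3n/g$ if the girth is $g$.
This gives a better constant than Theorem~\ref{thm:main} as soon as $g\ge7$.

\begin{corollary}\label{cor:girth7}
  A 3-connected cubic graph of girth $g$ has at least $2^{(1/2-3/g)n+2}$ CiDCs.
  In particular, it has more than $2^{n/14}$ CiDCs if $g\ge7$.
\end{corollary}

In the range of girths treated in~\cite{hs26} we reach the conjectured bound, and 3-connectivity is not needed.

\begin{theorem}\label{thm:girth16}
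  A bridgeless cubic graph of girth $g$ has at least $2^{(1.042-8.6/g)n}$ CiDCs.
  In particular, Conjecture~\ref{conj:many} holds for all graphs of girth at least $16$.
\end{theorem}

We do not prove Conjecture~\ref{conj:many} in full. It remains open for graphs that have girth at most 15
and are not 3-edge-colorable.

\paragraph{A technical overview of the paper}
Section~\ref{sec:constr} describes two ways to obtain covers: from a NZ $\Z_2^3$-flow, and by a local
modification of a given cover, which we call a flip.
A cover of genus $s$ can come only from flows whose coordinates lie in a subspace of codimension $s$.
In Section~\ref{sec:large} we construct a random NZ flow for which this has probability at most $2^{-s}$.
Hence there are many covers unless one of them has small genus.
If the girth is at least 6, a cover of small genus consists mostly of hexagons with planar neighborhoods.
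In Section~\ref{sec:small} we flip these in exponentially many ways.
Section~\ref{sec:short} removes circuits of length 4 and 5, and Section~\ref{sec:general} assembles the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:girth16} follows from a new lower bound on the number of flows in
Section~\ref{sec:girth}.

\paragraph{Relation to earlier work}
Theorem~\ref{thm:openai} is due to OpenAI~\cite{openai}. The idea of counting covers by applying it to many flows,
and the second part of Observation~\ref{obs:carry}, come from~\cite{hs26}.
The decomposition in Section~\ref{sec:large} is Seymour's~\cite{seymour81}. DeVos, Langhede, Mohar and
Šámal~\cite{dlms} used such decompositions to count flows; what we add is that the resulting random flow is unlikely
to lie in any fixed subspace. Section~\ref{sec:girth} combines Jaeger's~\cite{jaeger} construction of flows from two
spanning trees with the averaging argument of~\cite[Lemma~3.1]{dlms}.
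Flips are a variant of the flower construction of~\cite{hs}. Reductions of 4-circuits and 5-circuits, with better
constants than ours and obtained by linear programming, also appear there; we include a short proof of the
weak form that we need. Bounding the number of nonplanar neighborhoods by the genus is an idea from the
study of irreducible triangulations, see~\cite{jw}.

\section{The constructions}\label{sec:constr}

Let $\calC$ be a CiDC of $G$. Its \emph{dual} $D$ is the loopless multigraph with vertex set $\calC$ in which
each edge of $G$ joins the two circuits containing it. Thus $D$ and $G$ have the same edge set, and $D$ is embedded
in a surface of Euler genus $s(\calC)$.

\begin{definition}
  A cover $\calC$ \emph{carries} a $\Z_2^3$-flow $f$ if there is a labeling $a:\calC\to\Z_2^3$ such that
  $f(e)=a(C)+a(C')$ for every edge $e$, where $C$ and $C'$ are the two circuits containing $e$.
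\end{definition}

The proof of the cycle double cover conjecture establishes the following statement.
Complete proofs can also be found in~\cite{oum} and in~\cite[Sections~2 and~3.2]{hs26}.

\begin{theorem}[OpenAI~\cite{openai}]\label{thm:openai}
  Every NZ $\Z_2^3$-flow on a loopless cubic graph is carried by some CiDC.
\end{theorem}

We need two restrictions on the flows carried by a single cover.

\begin{observation}\label{obs:carry}
  Let $\calC$ be a CiDC of $G$.
  \begin{enumerate}
    \item There is a subspace $K(\calC)\subseteq\calZ$ of codimension at least $s(\calC)$ that contains all
      coordinates of all flows carried by $\calC$.
    \item The cover $\calC$ carries at most $2\cdot 6^{|\calC|}$ NZ flows.
  \end{enumerate}
\end{observation}

\begin{proof}
  1. Let $K(\calC)$ be the span of the circuits of $\calC$. They sum to zero, so
  $\dim K(\calC)\le|\calC|-1=n/2+1-s(\calC)$.

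  2. The labeling of a NZ flow is a proper 8-coloring of $D$. Order $V$ so that each vertex except the first has an
  earlier neighbor. The circuits through the first vertex can be colored in $8\cdot7\cdot6$ ways. At each later vertex,
  two of the three circuits already have distinct colors, which leaves at most 6 colors for the third.
  So there are at most $56\cdot6^{|\calC|-2}$ colorings.
\end{proof}

For the rest of this section $G$ is simple. For $C\in\calC$, let $N(C)$ be the set of neighbors of $C$ in $D$,
and let $N[C]=N(C)\cup\{C\}$. A \emph{spoke} of $C$ is an edge with exactly one end on $C$.

\begin{definition}[Flip]
  A circuit $C\in\calC$ is \emph{flippable} if $D[N(C)]$ is 3-colorable. For each flippable $C$ we fix one
  3-coloring, and we let $X_1,X_2,X_3$ be the unions of the circuits in its color classes. These are cycles, possibly empty.
  To \emph{flip} $C$ is to replace the members of $N[C]$ by the circuits of $X_1\symdiff C$, $X_2\symdiff C$ and $X_3\symdiff C$.
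  A set $I\subseteq\calC$ is a \emph{packing} if the sets $N[C]$ for $C\in I$ are pairwise disjoint.
\end{definition}

To tell covers apart, note that the two circuits through an edge $uv$ match the other two edges at $u$ with the other
two edges at $v$. We call this matching the \emph{transition} at $uv$.

\begin{observation}\label{obs:flip}
  Let $I$ be a packing of flippable circuits. Flipping all members of $I$ gives a CiDC $\calC_I$.
  The set of edges at which $\calC$ and $\calC_I$ have different transitions is a disjoint union
  $\bigcup_{C\in I}\Delta_C$, where $\Delta_C$ does not depend on $I$, contains all spokes of $C$,
  and contains only edges with an end on $C$.
\end{observation}

\begin{proof}
  An edge of $C$ lies in exactly one $X_i$, hence in exactly two of the cycles $X_i\symdiff C$.
  An edge outside $C$ lies in $X_i\symdiff C$ if and only if it lies in $X_i$.
  So the new circuits cover each edge as often as the members of $N[C]$ did.
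  Different members of $I$ replace disjoint subfamilies of $\calC$, so $\calC_I$ is a CiDC.

  The flip of $C$ can change the transition only at an edge with an end on $C$.
  Both circuits through such an edge belong to $N[C]$, so no other flip affects it.
  Finally, let $uv$ be a spoke with $u$ on $C$, and let $X_i$ contain it. The cycles $X_i$ and $X_i\symdiff C$
  continue from $uv$ along different edges at $u$ and along the same edge at $v$. Hence the transition at $uv$ changes.
\end{proof}

\begin{observation}\label{obs:inject}
  Let $n>14$. The map $I\mapsto\calC_I$ is injective on packings of flippable induced circuits of length at most 7.
\end{observation}

\begin{proof}
  View $\Delta_C$ as a subgraph of $D$. The spokes of an induced circuit $C$ form a closed walk in $D$ through all of $N(C)$.
  Every other edge of $\Delta_C$ is an edge of $C$, so in $D$ it joins $C$ to $N(C)$.
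  Thus $\Delta_C$ is connected and its vertices lie in $N[C]$.
  It follows that the sets $\Delta_C$ for $C\in I$ are the components of their union, so they are determined by $\calC_I$.

  Suppose that $\Delta_C=\Delta_{C'}$ for two different circuits $C$, $C'$ as in the statement. Consider the spoke of $C$ at a
  vertex $v$. If $v$ lies on $C'$, then this spoke is an edge of $C'$, because $C$ and $C'$ use different pairs of edges at $v$.
  Otherwise its other end lies on $C'$, because it belongs to $\Delta_{C'}$.
  The same holds with $C$ and $C'$ exchanged. So no edge leaves $V(C)\cup V(C')$, and $n\le14$, a contradiction.
\end{proof}

\section{Applications}\label{sec:appl}

We first apply each of the two constructions on its own and then combine the resulting bounds.

\subsection{Covers of Large Genus}\label{sec:large}

The next observation is a form of Seymour's decomposition~\cite{seymour81}. Put $r=n/2+1$.

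\begin{observation}\label{obs:basis}
  Let $G$ be a 3-connected cubic graph. There are a cycle $F$, a basis $Y_1,\dots,Y_r$ of $\calZ$, and a partition of
  $E\setminus F$ into possibly empty sets $A_1,\dots,A_r$ such that
  \[
    |A_j|\le2,\qquad A_j\subseteq Y_j,\qquad A_j\cap Y_i=\emptyset\quad\text{for all } i<j .
  \]
\end{observation}

\begin{proof}
  We first partition $V$ into sets $V_1,\dots,V_t$, each a single vertex or the vertex set of a chosen circuit,
  so that for $i\ge2$ two edges $e_i,e_i'$ join $V_i$ to $S=V_1\cup\dots\cup V_{i-1}$.
  Let $V_1$ be any single vertex. Given $S\ne V$, delete all bridges from $G-S$. Some component $L$ of the remaining graph is
  incident with at most one deleted bridge. By 3-connectivity, two edges $e_i,e_i'$ join $L$ to $S$.
  If $L$ is a single vertex, we take it as $V_i$. Otherwise $L$ is 2-edge-connected and has maximum degree at most 3.
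  Then $e_i$ and $e_i'$ have distinct ends in $L$, and we choose a circuit of $L$ through these two ends.

  Let $F$ be the union of the chosen circuits, and let $c$ be their number. We list the basis in three groups.
  \begin{enumerate}
    \item The $c$ circuits of $F$, each with $A_j=\emptyset$.
    \item For $i=2,\dots,t$, a circuit through $e_i$ and $e_i'$ contained in $F\cup\{e_2,e_2',\dots,e_i,e_i'\}$,
      with $A_j=\{e_i,e_i'\}$.
    \item For each remaining edge $e$, a circuit through $e$ contained in $F\cup\{e_2,e_2',\dots,e_t,e_t',e\}$,
      with $A_j=\{e\}$.
  \end{enumerate}
  These circuits exist because $F$ and $e_2,e_2',\dots,e_i,e_i'$ connect $V_1\cup\dots\cup V_i$ for every $i$.
  Each contains an edge that lies in no earlier one, so they are independent.
  Since $n=|F|+t-c$, their number is $c+(t-1)+(|E|-|F|-2(t-1))=|E|-n+1=r$.
\end{proof}

\begin{observation}\label{obs:spread}
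  Let $G$ be a 3-connected cubic graph. There is a random NZ $\Z_2^3$-flow $f$ such that, for every $s$ and every
  subspace $K\subseteq\calZ$ of codimension $s$, the probability that all coordinates of $f$ lie in $K$ is at most $2^{-s}$.
\end{observation}

\begin{proof}
  We use Observation~\ref{obs:basis} and define a $\Z_2^2$-flow $\varphi=\sum_j\xi_jY_j$ with $\xi_j\in\Z_2^2$.
  The coefficients are chosen in the order $\xi_r,\xi_{r-1},\dots,\xi_1$.
  For $e\in A_j$ we have $\varphi(e)=\xi_j+\sum_{i>j,\ e\in Y_i}\xi_i$.
  So, once $\xi_{j+1},\dots,\xi_r$ are known, at least two of the four values of $\xi_j$ make $\varphi$ nonzero on all of $A_j$.
  We choose $\xi_j$ uniformly among these values. Then $\varphi$ is nonzero outside $F$, and $f=(\varphi,F)$ is a NZ flow.

  Write the equations defining $K$ in the basis $Y_1,\dots,Y_r$ and bring them to echelon form.
  This gives $s$ indices $j$ such that, on $K$, the $j$-th coefficient is a fixed linear function of the coefficients
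  $j+1,\dots,r$. If both coordinates of $\varphi$ lie in $K$, then for each of these $j$ the vector $\xi_j$ takes one particular
  value determined by $\xi_{j+1},\dots,\xi_r$. Conditionally on the previous choices, this has probability at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
  Take the random flow $f$ from Observation~\ref{obs:spread}. By Theorem~\ref{thm:openai}, it is always carried by some cover.
  By Observation~\ref{obs:carry}, a fixed cover $\calC$ carries $f$ with probability at most $2^{-s(\calC)}$.
  The union bound finishes the proof.
\end{proof}

\subsection{Covers of Small Genus}\label{sec:small}

We use three known facts. The first is that Euler genus is additive over components~\cite[Section~4.4]{mt}.
Consequently, a graph embedded in a surface of Euler genus $s$ has at most $s$ pairwise disjoint nonplanar subgraphs.
The other two concern independent sets.

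\begin{theorem}\label{thm:indep}
  Let $H$ be a simple graph in which the vertex $v$ has degree $d_v$.
  \begin{enumerate}
    \item \textup{(Caro~\cite{caro}, Wei~\cite{wei})} $H$ has an independent set of size at least $\sum_v1/(d_v+1)$.
    \item \textup{(Sah, Sawhney, Stoner, Zhao~\cite{sssz})} $H$ has at least $\prod_v(d_v+2)^{1/(d_v+1)}$ independent sets.
  \end{enumerate}
\end{theorem}

In this section $G$ has girth at least 6 and $\calC$ is a fixed cover of genus $s$.
The \emph{excess} of $A\in\calC$ is $x(A)=|A|-6\ge0$. A circuit is \emph{short} if its length is 6 or 7;
by the girth assumption, short circuits are induced.
For a short circuit $C\in\calC$ with edges $e_1,\dots,e_\ell$ in cyclic order, let $A_i$ be the other circuit
containing $e_i$. The circuits $A_i$ need not be distinct. We put
\[
  b(C)=1+\sum_{i=1}^{\ell}(|A_i|-3)=19+3x(C)+\sum_{i=1}^{\ell}x(A_i).
\]

\begin{observation}\label{obs:ball}
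  At most $b(C)$ circuits are at distance at most 2 from a short circuit $C$ in $D$.
\end{observation}

\begin{proof}
  The circuit $A_i$ contains $e_i$ and the two spokes at its ends. It shares these edges with $C$, $A_{i-1}$ and $A_{i+1}$.
  Each of its other $|A_i|-3$ edges contributes at most one circuit at distance 2.
  Consider the outer end of the spoke between $e_i$ and $e_{i+1}$. The third circuit through this vertex is contributed
  both by $A_i$ and by $A_{i+1}$, so we may ignore its contribution by $A_{i+1}$.
  The total is thus at most $1+\ell+\sum_i(|A_i|-4)=b(C)$.
\end{proof}

\begin{observation}\label{obs:weight}
  We have $\sum 1/b(C)\ge(n/2+14-7s)/19$, where the sum is over the short circuits of $\calC$.
\end{observation}

\begin{proof}
  The function $\psi(y)=y/(19+y)$ is subadditive for $y\ge0$. Hence every short $C$ satisfies
  \[
    \frac{19}{b(C)}\ \ge\ 1-\psi(3x(C))-\sum_i\psi(x(A_i)).
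  \]
  When we sum over $C$, a circuit $A$ appears as some $A_i$ at most $|A|$ times. The sum is therefore at least
  $|\calC|-\sum_{A\in\calC}L(x(A))$, where
  \[
    L(x)=(6+x)\psi(x)+\begin{cases}\psi(3x)&\text{if }x\le1,\\ 1&\text{if }x\ge2.\end{cases}
  \]
  We have $L(0)=0$ and $L(1)=\frac7{20}+\frac3{22}<1$. For $x\ge2$ we have $L(x)=x-\frac{13x}{19+x}+1<x$.
  So $L(x)\le x$ in all cases. As $\sum_Ax(A)=3n-6|\calC|$, we get
  $\sum19/b(C)\ge7|\calC|-3n=n/2+14-7s$.
\end{proof}

\begin{theorem}\label{thm:small}
  Let $G$ be a cubic graph of girth at least 6 on $n>14$ vertices. If $G$ has a CiDC of genus $s$, then
  \[
    \nu(G)\ge20^{(n/2+14-26s)/19}.
  \]
\end{theorem}

\begin{proof}
  Let $H$ be the graph on the short circuits of $\calC$ in which $C$ and $C'$ are adjacent when $N[C]$ meets $N[C']$.
  Its independent sets are packings, and $d_C+1\le b(C)$ by Observation~\ref{obs:ball}.
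  Let $\mathcal A$ be the set of flippable short circuits and $\mathcal B$ the set of the other short circuits.

  If $D[N[C]]$ is planar, then $D[N(C)]$ is outerplanar and hence 3-colorable.
  So $D[N[C]]$ is nonplanar for every $C\in\mathcal B$, and a packing contained in $\mathcal B$ has at most $s$ members.
  The first part of Theorem~\ref{thm:indep}, applied to $H[\mathcal B]$, gives $\sum_{C\in\mathcal B}1/b(C)\le s$.
  Together with Observation~\ref{obs:weight} this yields
  \[
    \sum_{C\in\mathcal A}\frac1{b(C)}\ge\frac{n/2+14-26s}{19}.
  \]
  Now apply the second part of Theorem~\ref{thm:indep} to $H[\mathcal A]$. The function $(y+1)^{1/y}$ is decreasing
  and $b(C)\ge19$, so the number of packings contained in $\mathcal A$ is at least
  \[
    \prod_{C\in\mathcal A}(b(C)+1)^{1/b(C)}\ge\prod_{C\in\mathcal A}20^{1/b(C)}.
  \]
  By Observations~\ref{obs:flip} and~\ref{obs:inject}, these packings give pairwise different CiDCs.
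\end{proof}

\subsection{Circuits of Length Four and Five}\label{sec:short}

Let $G$ be a simple cubic graph, and let $C=v_1\dots v_j$ be an induced circuit with $j\in\{4,5\}$.
Indices are taken modulo $j$. Define
\[
  G_i=G-\{v_{i-1}v_i,\ v_{i+1}v_{i+2}\}.
\]
Of the circuit $C$, the graph $G_i$ keeps the edge $v_iv_{i+1}$ and the path $v_{i+2}\dots v_{i-1}$.
Our aim is the following inequality.

\begin{theorem}\label{thm:reduce}
  With this notation, $\sum_{i=1}^j\nu(G_i)\le(j-1)\,\nu(G)$.
\end{theorem}

Take a CiDC of $G$ or of some $G_i$, and delete the edges of $C$ from all its circuits. We call the result the \emph{trace}
of the cover. It consists of circuits disjoint from $C$ and of paths that meet $C$ exactly in their two ends.
Each $v_i$ is an end of two of the paths, and both use the spoke at $v_i$.
So the paths are the edges of a loopless 2-regular multigraph $\Gamma$ on $V(C)$.
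Paths lying on the same circuit of a cover are disjoint. In particular, two paths with a common end never lie on the same circuit.

We fix a trace. Let $N$ and $N_i$ be the numbers of CiDCs of $G$ and of $G_i$ having this trace.
It suffices to prove that
\begin{equation}\label{eq:trace}
  N_1+\dots+N_j\le(j-1)N .
\end{equation}

\begin{observation}\label{obs:upper}
  We always have $N_i\le2$. If $v_i$ and $v_{i+1}$ lie in the same component of $\Gamma$, then $N_i\le1$.
  If this component is a triangle, then $N_i=0$.
\end{observation}

\begin{proof}
  A cover of $G_i$ joins the two paths ending at $v_i$ to the two paths ending at $v_{i+1}$, in one of two ways.
  After this joining, the paths that are not yet closed form a digon or a triangle on the other $j-2$ vertices of $C$.
  Any two of them have a common end, so each must be closed by the subpath of $v_{i+2}\dots v_{i-1}$ between its own ends.
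  Hence the joining determines the cover, and $N_i\le2$.

  If $v_i$ and $v_{i+1}$ lie in the same component, their distance in $\Gamma$ is 1 or 2.
  In the first case, a path with ends $v_i$ and $v_{i+1}$ must be joined to itself.
  In the second case, the two paths leading to a common neighbor must not be joined to each other.
  Either way the joining is forced. In a triangle, the forced joining puts two paths with a common end on one circuit,
  which is impossible.
\end{proof}

To construct covers of $G$, fix a direction of $C$ and orient each component of $\Gamma$ cyclically.
Close each path directed from $u$ to $u'$ into a circuit, using the arc of $C$ that runs from $u$ to $u'$ in the fixed direction.
The arcs used for one component cover every edge of $C$ the same number $\omega\ge1$ of times.
If the component has $p$ vertices, reversing it replaces $\omega$ by $p-\omega$.
When the values $\omega$ add up to 2, we obtain a CiDC of $G$ with the given trace. When they add up to 1, we obtain
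one after adding the circuit $C$. We call these covers \emph{plain}. Different orientations give different plain covers,
and no circuit of a plain cover contains two paths of the trace.

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
  A digon has $\omega=1$ in both orientations, and a triangle has $\omega=1$ in one orientation.
  If $\Gamma$ consists of two digons, then $N\ge4$ and $\sum N_i\le8$.
  If it consists of a digon and a triangle, then $N\ge2$. In this case only the at most four edges of $C$ with an end in
  the digon can have $N_i>0$, so again $\sum N_i\le8$. In both cases~\eqref{eq:trace} holds.

  Now let $\Gamma$ be connected. One of its orientations has $\omega\le2$, so $N\ge1$, while $N_i\le1$ for all $i$.
  Thus we may assume that $N_i=1$ for all $i$, and it remains to find a second cover of $G$.

  Suppose first that $\Gamma$ and $C$ have the same cyclic order, and let $Q_i$ be the path from $v_i$ to $v_{i+1}$.
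  The cover of $G_i$ joins $Q_{i-1}$ to $Q_{i+1}$, so these paths are disjoint.
  The orientation with $\omega=1$ gives a plain cover containing $C$. In its dual, only consecutive neighbors of $C$ are
  adjacent, so $C$ is flippable. The flip does not change the trace, and it gives a different cover by Observation~\ref{obs:flip}.

  Suppose next that the cyclic orders differ. Then neither orientation has $\omega=1$. For $j=4$ both have $\omega=2$, and we are done.
  For $j=5$, let $a_1,\dots,a_5$ be the cyclic order of $\Gamma$, and let $Q_{12},\dots,Q_{51}$ be its paths.
  Some edge of $C$ joins two vertices that are not adjacent in $\Gamma$, and we may assume that it is $a_1a_4$.
  We may also assume that one of $a_2a_3$, $a_1a_3$, $a_2a_4$ is an edge of $C$.
  Indeed, otherwise $C=a_1a_2a_5a_3a_4$, and we rename $(a_5,a_1,a_2,a_3,a_4)$ to $(a_1,a_2,a_3,a_4,a_5)$,
  after which both $a_1a_4$ and $a_2a_3$ are edges of $C$.
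  Across any of the three listed edges, the forced joining connects $Q_{12}$ to $Q_{34}$. Hence these two paths are disjoint.

  Let $R$ and $R'$ be the two arcs of $C$ between $a_2$ and $a_3$, where $R$ avoids the adjacent vertices $a_1$ and $a_4$.
  The vertices $a_1,a_4,a_5$ also split $C$ into three arcs: the edge $a_1a_4$, an arc $R_{45}$ and an arc $R_{51}$.
  The circuits
  \[
    Q_{12}\cup R\cup Q_{34}\cup\{a_1a_4\},\qquad Q_{23}\cup R',\qquad Q_{45}\cup R_{45},\qquad Q_{51}\cup R_{51}
  \]
  cover each edge of $C$ twice. Together with the circuits of the trace they form a CiDC of $G$ that is not plain.
  So $N\ge2$.
\end{proof}

\subsection{General Cubic Graphs}\label{sec:general}

Small cuts are handled by the following product formulas.

\begin{observation}[Hušek, Šámal~\cite{hs}]\label{obs:cuts}
  Let $G$ be a bridgeless cubic graph with a cut of size 2 or 3. Let $G'$ and $G''$ be the cubic graphs obtained by contracting
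  one or the other side of the cut, and suppressing the new vertex if it has degree 2.
  Then $\nu(G)=2\nu(G')\nu(G'')$ for a 2-cut and $\nu(G)=\nu(G')\nu(G'')$ for a 3-cut.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We use induction on $n$. The graph with two vertices has one CiDC, and $K_4$ has two.
  For a 2-cut, the graphs in Observation~\ref{obs:cuts} have $n$ vertices in total, so $\nu(G)\ge2\cdot2^{(n-4)/61}$.
  For a nontrivial 3-cut in a 3-connected graph, both are smaller than $G$ and they have $n+2$ vertices in total,
  so $\nu(G)\ge2^{(n-2)/61}$. We may therefore assume that $G$ is 3-connected, all its 3-cuts are trivial, and $n\ge6$.
  Then $G$ is simple and has no triangle.

  Suppose that the girth is $j\in\{4,5\}$, and apply Theorem~\ref{thm:reduce} to a shortest circuit.
  Each $G_i$ is connected and bridgeless, because a bridge would form a 3-cut of $G$ with the two deleted edges,
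  and these are not adjacent. Suppressing the four vertices of degree 2 in $G_i$ gives a bridgeless cubic graph on $n-4$
  vertices with the same number of covers. By induction,
  \[
    \nu(G)\ge\frac{j}{j-1}\cdot2^{(n-6)/61}\ge\frac54\cdot2^{(n-6)/61}>2^{(n-2)/61}.
  \]

  Finally, suppose that the girth is at least 6. By Theorem~\ref{thm:weighted}, $G$ has a cover, and $\nu(G)\ge2^s$,
  where $s$ is the least genus of a cover. So we may assume that $s<(n-2)/61$.
  A cover has at most $n/2$ circuits, so $s\ge2$ and $n>124$. We have
  \[
    \frac{n/2+14-26s}{19}>\frac{n-2}{19}\left(\frac12-\frac{26}{61}\right)=\frac9{38}\cdot\frac{n-2}{61}.
  \]
  Since $20^9>2^{38}$, Theorem~\ref{thm:small} gives $\nu(G)>2^{(n-2)/61}$.
\end{proof}

\subsection{Graphs of Girth at Least 16}\label{sec:girth}

As in~\cite{hs26}, we divide the number of NZ $\Z_2^3$-flows by the number of flows that one cover can carry.
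The improvement comes from finding about $2^{1.04n}$ flows when the girth is large, where~\cite{hs26} uses $2^{n/2-1}$.
Put $\beta=2^{1/3}/9$.

\begin{observation}\label{obs:fourflows}
  Let $H$ be a connected multigraph, possibly with loops, with $c$ vertices and $p$ edges.
  If $H$ has no cut of size 1 or 3, then it has at least $3^p\beta^{c-1}$ NZ $\Z_2^2$-flows.
\end{observation}

\begin{proof}
  We use induction on $c$. If $\{e,e'\}$ is a 2-cut, every NZ flow of $H/e$ extends to a NZ flow of $H$ by giving $e$ the value of $e'$.
  This suffices because $3\beta<1$.

  Otherwise $H$ has one vertex or is 4-connected. By the theorem of Tutte~\cite{tutte} and Nash-Williams~\cite{nw},
  it has two edge-disjoint spanning trees $T_1$ and $T_2$. Assign nonzero values to the other edges in any of the
  $3^{p-2(c-1)}$ ways. Set the first coordinate to 1 on $T_2$ and complete it to a cycle using $T_1$.
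  Set the second coordinate to 1 on $T_1$ and complete it using $T_2$. This is a NZ flow.

  Some nonzero value $z$ occurs on at most $2(c-1)/3$ edges of $T_1\cup T_2$. After deleting these edges from $T_1\cup T_2$,
  the cycle space still has dimension at least $(c-1)/3$. Adding $z$ along any of its cycles keeps the flow nowhere-zero.
  So each initial assignment has at least $2^{(c-1)/3}$ extensions.
\end{proof}

\begin{observation}\label{obs:eightflows}
  A bridgeless cubic graph of girth $g$ has at least $2\cdot3^{n/2}\,2^{n/4}\,(4\beta)^{n/g}$ NZ $\Z_2^3$-flows.
\end{observation}

\begin{proof}
  By Edmonds' description of the perfect matching polytope~\cite{edmonds}, the constant vector $1/3$ is a convex combination
  of perfect matchings of $G$. Each of them meets every 3-cut in an odd number of edges, and the average is one.
  So there is a perfect matching $P$ that contains no 3-cut. Let $F=E\setminus P$, and let $c\le n/g$ be the number of its circuits.
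  The graph $G/F$ has $c$ vertices and $n/2$ edges, and it has no cut of size 1 or 3.
  By Observation~\ref{obs:fourflows}, it has at least $3^{n/2}\beta^{c}$ NZ $\Z_2^2$-flows.

  Fix one of them. It extends to exactly $4^c$ $\Z_2^2$-flows $\varphi$ on $G$, which differ by a constant on each circuit of $F$.
  Let $M_\varphi\subseteq F$ be the set of edges where $\varphi$ vanishes. Each edge of $F$ lies in $M_\varphi$ for a quarter of
  the extensions, so the average of $|M_\varphi|$ is $n/4$.
  For every cycle $Y$ of $G-M_\varphi$, the flow $(\varphi,F\symdiff Y)$ is nowhere-zero, and there are at least
  $2^{n/2+1-|M_\varphi|}$ such cycles. By convexity, the fixed flow on $G/F$ gives at least $4^c\,2^{n/4+1}$ NZ $\Z_2^3$-flows on $G$.
  Different flows on $G/F$ give different flows on $G$. The claim follows because $4\beta<1$ and $c\le n/g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth16}]
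  By Theorem~\ref{thm:openai}, each flow counted in Observation~\ref{obs:eightflows} is carried by some cover.
  By Observation~\ref{obs:carry}, a cover carries at most $2\cdot6^{3n/g}$ of them. Therefore
  \[
    \frac{\log_2\nu(G)}{n}\ \ge\ \frac{\log_23}{2}+\frac14-\frac1g\log_2\frac{216}{4\beta}.
  \]
  Here $\frac12\log_23+\frac14>1.042$ and $\log_2\frac{216}{4\beta}=\log_2486-\frac13<8.6$.
  For $g\ge16$ we have $1.042-8.6/g\ge0.5045$, so $\nu(G)>2^{n/2}$.
\end{proof}

\end{document}
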